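\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\def\Proof{\noindent{\bf Proof:}~}
\def\qed{\hfill$\Box$\medskip}
\def\P{{\mathbb P}^1} \def\F{{\mathbb F}} \def\M{{\cal M}} \def\s{\sigma}
\def\ind{{\rm ind}} \def\fix{{\rm fix}} \def\md{\mbox{mod-dim}} \def\Tr{{\rm Tr}}
\def\h{\tfrac12}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\medskip\noindent{\bf #1.}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\centerline{\Large Solvable and doubly transitive covers of the line}
\smallskip
\centerline{\Large by a general curve of genus 2}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract:}
{\it A general curve of genus 2 has an indecomposable map to $\P$ with solvable
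monodromy group $G$ exactly when $G$ is $S_2$, $S_3$, $S_4$, $AGL_2(3)$ or
$S_4\wr S_2$. This decides the four cases on a list of Fried and Guralnick.
We also find all primitive affine and all doubly transitive monodromy groups.
Apart from $S_n$ and $A_n$ there are 24, among them $M_{23}$.}

\section{Introduction}

A complex curve of genus at most 6 carries a function of degree at most 4, so its
equation can be solved by radicals. Zariski \cite{Z} proved that a general curve of
larger genus has no function with solvable monodromy group. Let us say that a
permutation group {\bf occurs} in genus $g$ if it is the monodromy group of a map
from the general curve of genus $g$ to $\P$. Every map is a composition of
indecomposable ones, so the basic problem is to find the primitive groups that occur.

For $g\ge3$ there are very few. Guralnick and Magaard \cite{GM} and Guralnick and
Shareshian \cite{GS} reduced the possibilities to $S_n$, $A_n$ and three non-solvable
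groups in genus 3. Magaard and V\"olklein \cite{MV} realized the alternating groups,
and two of those three groups, by letting branch points coalesce.

Genus 2 is different, even for solvable groups. Fried and Guralnick \cite{FG} found that
a primitive solvable group of degree $>4$ can occur only if it is one of
$$D_{10},\qquad S_3\wr S_2=3^2{:}D_8,\qquad AGL_2(3),\qquad S_4\wr S_2,$$
of degree 5, 9, 9 and 16, respectively. Fried \cite{Fr} studied the moduli of solvable
covers by combinatorial means, and \cite{MV} credits these two papers with a
counterexample to a conjecture of Zariski on low genus. (Our account of \cite{Fr} and
\cite{FG} is taken from \cite{MV} and \cite{Sh}; we use no result from either.)
Shaska \cite[Problem 6]{Sh} records as open the problem of finding the four
corresponding loci in $\M_2$ and their dimensions. He expects all four to have
dimension at most 2.

We solve this problem in Theorem \ref{solv}. The first two groups give the Humbert
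surfaces of discriminant 5 and 9. Contrary to that expectation, the other two do occur.
We then go beyond solvable groups. Theorem \ref{main} lists all primitive affine
groups and all doubly transitive groups that occur in genus 2. Besides symmetric and
alternating groups there are exactly 24 of them. They include $M_{11}$, $M_{12}$,
$M_{22}.2$, $M_{23}$, $Sp_6(2)$ and $GL_5(2)$. In particular, we obtain all monodromy
groups of functions of prime degree. Primitive groups that are neither affine nor
doubly transitive are not treated here.

Work on primitive covers of low genus, such as that of Frohardt, Guralnick and Magaard
\cite{FGM}, concerns the groups that arise for {\it some} curve of genus 2. To reach the
general curve we use the method of \cite{MV}: we coalesce branch points and count
moduli at the boundary. We coalesce several groups of branch points at once, and the
count becomes the rank of a matrix of path lengths in a graph. These lengths are the
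ones attached to admissible covers by Cavalieri, Markwig and Ranganathan \cite{CMR}.
All our examples can be checked by hand. The classification of finite simple groups
enters only through the list of doubly transitive groups.

\section{The graph of a tuple in $S_n$}

We multiply permutations from left to right. For $a\in S_n$, let $\fix(a)$ be the number
of fixed points, and let $\ind(a)$ be $n$ minus the number of cycles. (Fixed points count
as cycles.) A {\bf genus 2 tuple} is a tuple $\s=(\s_1,\dots,\s_r)$ of elements $\ne1$
of $S_n$ that has product 1, generates a transitive group $G$, and satisfies
\begin{equation}\label{RH}
\sum_{i=1}^r\ind(\s_i)\ =\ 2n+2 .
\end{equation}
By Riemann's existence theorem, these are the tuples of branch cycles of the covers
$X\to\P$ of degree $n$ with $X$ of genus 2. Such a cover is said to be of type $\s$.

The curves with a cover of type $\s$ form a constructible subset of $\M_2$ defined over
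$\bar{\mathbb Q}$. As in \cite{MV}, we denote its dimension by $\md(\s)$. A curve is
{\bf general} if its point in $\M_2$ lies on no proper closed subvariety defined over
$\bar{\mathbb Q}$. From now on ``occurs'' refers to genus 2. Thus $G$ occurs if and only
if it is generated by a genus 2 tuple with $\md(\s)=3$.

\begin{Remark}\label{nec}
If $\md(\s)=3$ then $r\ge6$. Hence some $\s_i$ has $\ind(\s_i)\le(n+1)/3$, and so
$\fix(\s_i)\ge(n-2)/3$.
\end{Remark}

This is Zariski's count: $r$ points of $\P$ have $r-3$ moduli, and they are the branch
points of only finitely many covers of degree $n$.

Now suppose that $\s$ is cut into $s\ge3$ consecutive {\bf blocks}, each with at least two
entries. Let $H_j$ be the group generated by the $j$-th block, and let $\pi_j$ be the
product of that block. We always assume
$$\pi_1=\pi,\qquad \pi_2=\pi^{-1},\qquad \pi_3=\dots=\pi_s=1 .$$

\begin{Definition}
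(a) The graph $\Gamma$ has a vertex for each cycle of $\pi$ and, for each $j$, a vertex for
each orbit of $H_j$. Each cycle $z$ of $\pi_j$ gives an edge of colour $j$ and length
$1/(2|z|)$. This edge joins the cycle of $\pi$ containing $z$ to the $H_j$-orbit
containing $z$.

(b) The {\bf length vector} of a path is the $s$-tuple whose $j$-th entry is the total
length of its edges of colour $j$.

(c) A {\bf spine} of $\Gamma$ is a connected subgraph with two vertices of valency 3 and all
others of valency 2. It consists of three {\bf arcs}: either three paths between the two
vertices, or two loops and a path joining them.
\end{Definition}

\begin{Lemma}\label{rank}
Let $\s$ be a genus 2 tuple, cut into blocks as above. Suppose $\Gamma$ has a spine, and
the length vectors of its arcs span a space of dimension $d$. Then $\md(\s)\ge d$.
\end{Lemma}

\Proof Take a cover of type $\s$. Enclose the branch points of each block in a disc, and
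shrink the boundaries of the $s$ discs to points. We get an admissible cover
$X_0\to Y_0$ in the sense of \cite[\S4]{HM}. Here $Y_0$ is a central line with $s$ lines
attached to it.

The components of $X_0$ over the central line correspond to the cycles of $\pi$, and those
over the $j$-th line to the orbits of $H_j$. The nodes over the $j$-th node of $Y_0$
correspond to the cycles $z$ of $\pi_j$. Thus $\Gamma$ is the dual graph of $X_0$. The curve
$X_0$ has arithmetic genus 2, and the spine has first Betti number 2. So all components of
$X_0$ are rational, and $\Gamma$ consists of the spine with some trees attached. The stable
model of $X_0$ has three nodes, one for each arc.

At the node $z$ the cover has the form $u=x^{|z|}$, $v=y^{|z|}$, where $uv=0$ and $xy=0$
are the equations of the two nodes. Let $e$ be the order of $\pi$. Replace these equations by
$$uv=t_j^{\,e},\qquad xy=t_j^{\,e/|z|}.$$
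This gives a family of covers $X_t\to Y_t$ over a polydisc with coordinates
$t_1,\dots,t_s$. The coordinates $x,y$ may be multiplied by $|z|$-th roots of unity. We
choose them so that, for positive real $t_j$, the sheets are joined as in the original cover.
Then $X_t\to Y_t$ is of type $\s$ whenever $t_1\cdots t_s\ne0$.

Passing to stable models \cite{Kn}, we get a map from the polydisc to the universal
deformation space of the stable model of $X_0$. The parameters $q_1,q_2,q_3$ of the three
nodes are coordinates on that space. Each $q_k(t)$ vanishes only where $t_1\cdots t_s=0$,
so near $0$ it is a unit times a monomial.

To find the exponents, restrict to a curve $t_j=\tau^{a_j}$ with all $a_j>0$. The trees
contract to smooth points. A chain of rational curves with nodes
$xy=\tau^{c_1},\dots,xy=\tau^{c_l}$ contracts to a node $xy=\tau^{c_1+\dots+c_l}$. Hence
$$q_k\ =\ {\rm unit}\cdot\prod_j t_j^{\,2e\ell_{kj}},$$
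where $(\ell_{k1},\dots,\ell_{ks})$ is the length vector of the $k$-th arc. So the matrix
$(\partial\log q_k/\partial\log t_j)$ tends to $2e(\ell_{kj})$ as $t\to0$, and the map has
rank at least $d$ at nearby points with $t_1\cdots t_s\neq0$. The deformation space maps to
$\bar\M_2$ with finite fibers. The claim follows.\qed

We use the following notation in examples. We write $[a]$ for the block $(a,a^{-1})$. For
commuting involutions $a,b$ we write $[a,b]$ for the block $(a,b,ab)$. If only such blocks
are used, then $\pi=1$.

A cycle of $\pi$ is named by any one of its points. We describe an arc by listing the
cycles of $\pi$ on it. The $H_j$-orbits between them are left out, unless one of them has
valency 3 in the spine; that one is called $Q$. The length vector of an arc is denoted by
$|\dots|$. When $\pi=1$, a step between two points of an $H_j$-orbit adds 1 to the $j$-th
entry, and a step between a point and $Q$ adds $\h$. If a step can be made in more than one
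colour, the vector shows which is meant. To check an example one has only to verify
transitivity and (\ref{RH}), and to follow the three arcs.

\begin{Remark}\label{SA}
$S_n$ occurs for $n\ge2$. For $n\ge3$, the group $A_n$ occurs if and only if $n\ge5$.
\end{Remark}

For $S_n$ take three blocks $[(12)]$, followed by $[(23)],\dots,[(n-1,n)]$. For $A_5$ take
$[(123)],[(124)],[(125)]$. In both cases the points 1 and 2 are joined by three arcs of
different colours. For $A_n$ with $n\ge6$ see \cite[Theorem 3.3]{MV}. Remark \ref{nec}
excludes $A_3$ and $A_4$.

\section{Covers with solvable monodromy group}

A primitive solvable group is affine. This means $G=V{:}G_0\le AGL_k(p)$, where $V=\F_p^k$
and $G_0$ is irreducible. We first restrict the possibilities for all primitive affine groups.

Counting cycles of length 1 and 2 gives
\begin{equation}\label{ind}
\ind(a)\ge\frac{n-\fix(a)}2,\qquad
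\ind(a)\ge\frac{2n}3-\frac{\fix(a)}2-\frac{\fix(a^2)}6 ,
\end{equation}
\begin{equation}\label{ind4}
\ind(a)=\frac{3n}4-\frac{\fix(a)}2-\frac{\fix(a^2)}4\qquad\mbox{if } a^4=1 .
\end{equation}
We also need Scott's inequality \cite{Sc}. If $\s_1,\dots,\s_r$ generate $G$ and have product
1, and $W$ is a finite-dimensional $G$-module, then
$$\sum_i{\rm rank}(\s_i-1)\ \ge\ {\rm codim}\,W^G+{\rm codim}\,(W^*)^G .$$

\subsection{Affine groups in characteristic 2}\label{char2}

Put $N=2^k$. Embed the affine space $\F_2^k$ in $W=\F_2^{k+1}$ as the complement of a
hyperplane, so that $AGL_k(2)$ acts linearly on $W$. Let $\nu(a)$ be the rank of $a-1$ on $W$.
Then $\nu(a)\le k$, and $\nu(a)\le(k+1)/2$ for involutions. On the $N$ points, $\fix(a)$ is
$0$ or $N/2^{\nu(a)}$. Since $a^2-1=(a-1)^2$, we also have:
\begin{equation}\label{top}
\mbox{if }\nu(a)=k,\mbox{ then }\fix(a)=\fix(a^2)=1,\mbox{ or }\fix(a)=0\mbox{ and }\fix(a^2)\le2 .
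\end{equation}

Write $\nu_i=\nu(\s_i)$, and call $\s_i$ {\bf large} if $\nu_i\ge4$. Suppose $r\ge6$, and
suppose we have weights $w_i\ge0$ with $\sum w_i\le B-c(r-6)$, where $c>0$. Suppose further that
$\theta\ge1/c$, and that $\nu_i-1\le\theta w_i$ whenever $\s_i$ is not large. Then
\begin{equation}\label{count}
\sum\nu_i\ \le\ 6+{\sum}'(\nu_i-1)+\theta\Bigl(B-{\sum}'w_i\Bigr),
\end{equation}
where $\sum'$ runs over the large entries.

\begin{Lemma}\label{two}
No genus 2 tuple of length $r\ge6$ generates
\newline (a) a primitive affine group of degree $2^k$ with $k\ge5$, or
\newline (b) the group $GL_k(2)$ on $2^k-1$ points with $k\ge6$.
\end{Lemma}

\Proof In case (b) we add the fixed point 0, which changes no index. Scott's inequality gives
$\sum\nu_i\ge2k+1$ in case (a), and $\sum\nu_i\ge2k$ in case (b).

Put $w=16\,\ind/N-4$. By (\ref{RH}) we have $\sum w_i=B-4(r-6)$, with $B=8+32/N$ in case (a)
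and $B=8$ in case (b). By (\ref{ind}), $w\ge4-8/2^\nu$. If $a^2\ne1$, then even
$w\ge6-8/2^\nu$. Indeed, either $\fix(a^2)\le N/4$ and we use (\ref{ind}), or $a^2$ is a
transvection and we use (\ref{ind4}). So a large involution has $w\ge\frac72$, and any other
large element has $w\ge\frac{11}2$.

First let $k\ge6$. Then $B\le\frac{17}2$, and (\ref{count}) holds with $\theta=\frac23$. If no
entry is large, then $\sum\nu_i\le11$. If the large entries are involutions, then $k\ge7$ and
there are one or two of them. We get $\sum\nu_i\le9+(k-1)/2$ or $\sum\nu_i\le k+6$,
respectively. All these bounds are less than $2k$.

Otherwise there is just one large entry, and it is not an involution. If it has $\nu<k$, then
$\sum\nu_i\le k+6$ in case (a), and $\sum\nu_i\le k+5$ in case (b). If it has $\nu=k$, then its
weight is at least $\frac{13}2$, by (\ref{ind}) and (\ref{top}). In case (a) we again get
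$\sum\nu_i\le k+6$. In case (b) the remaining weight is less than 2. This forces $r=6$ and
$\nu_i=1$ for the other entries, so $\sum\nu_i=k+5$. Each time Scott's inequality is violated.

Now let $k=5$, so that $B=9$. An involution has $\nu\le3$. If $\nu=3$, it has no fixed point,
because linear involutions have rank at most 2; thus $w=4$. Hence (\ref{count}) holds with
$\theta=\h$, and there is at most one large entry. If no entry has $\nu=5$, we get
$\sum\nu_i\le10$.

An element with $\nu=5$ has at most 8 cycles. If it has a fixed point, its characteristic
polynomial has irreducible factors of degree 5, or of degrees 2 and 3, and it has 2 or 4
cycles. If it has no fixed point, it has no cycle of odd length, since the sum of such a cycle
would be fixed; and it has at most one 2-cycle by (\ref{top}). So $w\ge8$, and once more
$\sum\nu_i\le10<2k+1$.\qed

\subsection{The list of affine groups}

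\begin{Lemma}\label{aff}
Let $\s$ be a genus 2 tuple of length $r\ge6$ generating a primitive affine group $G$ of degree
$n\ge5$. Then one of the following holds:
\newline (i) $G=D_{10}$, $n=5$, and $\s$ consists of six involutions.
\newline (ii) $G=S_3\wr S_2$, $n=9$, and $\s$ consists of involutions of index $3,3,3,3,4,4$.
\newline (iii) $G$ is $AGL_2(3)$ or $AGL_3(2)$.
\newline (iv) $n=16$, and $G$ is $S_4\wr S_2$, $2^4{:}O_4^-(2)$, $2^4{:}Sp_4(2)$ or $AGL_4(2)$.
\end{Lemma}

\Proof If $p\ge5$, all indices are at least $2n/5$. Then (\ref{RH}) forces (i).

Let $p=3$. A reflection has index $n/3$. Every other element $\ne1$ is a transvection or fixes
at most $n/9$ points, so it has index at least $4n/9$. By (\ref{RH}), $r=6$, not all entries are
reflections, and $n/9\le2$. So $n=9$, at least four entries are reflections, and all entries have
index at most 5. The irreducible subgroups of $GL_2(3)$ containing a reflection are $D_8$,
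$SD_{16}$ and $GL_2(3)$. In $3^2{:}SD_{16}$, the elements of index at most 5 are the reflections
and the maps $v\mapsto v_0-v$. All of them lie in $3^2{:}D_8=S_3\wr S_2$. This gives (ii) or (iii).

Let $p=2$. Then $k\le4$ by Lemma \ref{two}. The proper irreducible subgroups of $GL_3(2)$ have odd
order. For them all indices are at least 4, against Remark \ref{nec}.

If $k=4$, Remark \ref{nec} shows that $G_0$ contains a transvection. Let $T$ be the normal subgroup
generated by the transvections of $G_0$. If $T$ is irreducible, then by \cite{Mc} it is
$O_4^-(2)\cong S_5$, $Sp_4(2)\cong S_6$ or $GL_4(2)$. These groups are self-normalizing, so $G_0=T$.
Otherwise, by Clifford's theorem, $V$ is the sum of two irreducible $T$-modules of dimension 2.
Each transvection acts on only one of them. So $T=GL_2(2)\times GL_2(2)$, the group $G_0$
interchanges the summands, and $G=S_4\wr S_2$.\qed

\subsection{The four solvable families}

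We write $2^a$ and $3^a$ for the cycle types with $a$ transpositions and with $a$ 3-cycles,
respectively. The Humbert surface ${\cal H}_D\subset\M_2$ consists of the curves whose Jacobian
contains a quadratic order of discriminant $D$, primitively embedded and fixed by the Rosati
involution. For $D=5$ and $D=9$ it is an irreducible surface \cite[Ch.\ IX]{Ge}. The curves on
${\cal H}_9$ are those with a map of degree 3 to an elliptic curve.

\begin{Theorem}\label{solv}
(a) A primitive solvable group occurs in genus 2 if and only if it is $S_2$, $S_3$, $S_4$,
$AGL_2(3)$ (of degree 9) or $S_4\wr S_2$ (of degree 16).

(b) In each row of the following table, the curves that have a cover with the given group and
cycle types form a dense subset of the given locus.
$$\begin{array}{l|l|l}
\mbox{group}&\mbox{cycle types}&\mbox{locus}\\ \hline
D_{10}&2^2,2^2,2^2,2^2,2^2,2^2&{\cal H}_5\\
S_3\wr S_2&2^3,2^3,2^3,2^3,2^4,2^4&{\cal H}_9\\
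AGL_2(3)&2^3,2^3,2^3,2^3,3^2,3^2&\M_2\\
S_4\wr S_2&2^4,2^4,2^4,2^4,2^6,2^6,2^6&\M_2
\end{array}$$
\end{Theorem}

\Proof Part (a) follows from (b), Lemma \ref{aff} and Remarks \ref{nec} and \ref{SA}. For (b) we
write $xy$ for the point $(x,y)$, and we describe a map by its value at that point.

\case{The group $AGL_2(3)$} On $\F_3^2$ take the blocks $[a],[b],[c]$ with
$$a=(-x,y),\qquad b=(y-x,y),\qquad c=(x,\,y+x-1).$$
The indices of $a,b,c$ are $3,3,4$, and they generate a transitive group $G$. The linear parts of
$ab$ and $c$ generate $SL_2(3)$, so $G$ maps onto $GL_2(3)$. As 9 divides $|G|$, we have
$G=AGL_2(3)$. With the $c$-orbit $Q=\{20,21,22\}$ we find the spine
$$|20,10,20|=(1,1,0),\quad |20,Q|=(0,0,\h),\quad |Q,21,11,01,02,22,Q|=(1,2,2).$$
These vectors are independent, so Lemma \ref{rank} gives moduli dimension 3.

\case{The group $S_4\wr S_2$} On $\{1,2,3,4\}^2$ take the blocks $[a,a'],[b],[c]$. Here $a$ and $b$
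act on $x$ as $(12)$ and $(34)$, the element $a'$ acts on $y$ as $(23)$, and $c=(y,x)$. These elements
generate $S_4\wr S_2$. The indices in the tuple are $4,4,6;\,4,4;\,6,6$. We have the spine
$$|32,42|=(0,1,0),\qquad |32,33,43,42|=(2,1,0),$$
$$|32,23,13,31,41,14,24,42|=(2,1,4),$$
and again the rank is 3.

\medskip
In the other two cases we use the following standard fact. A $G$-invariant graph on the $n$ sheets
defines a symmetric correspondence on $X$, hence an endomorphism $T$ of the Jacobian fixed by the
Rosati involution. This is compatible with products of adjacency matrices, and the matrix with all
entries 1 acts as 0.

\case{The group $D_{10}$} The pentagon gives $T^2+T-1=0$. So $X$ lies on ${\cal H}_5$. On $\F_5$, the
blocks $[-x],[1-x],[2-x]$ give
$$|2,4|=(0,1,0),\qquad |2,3,4|=(1,0,1),\qquad |2,0,1,4|=(1,1,1).$$
The rank is 2, so the locus is dense in ${\cal H}_5$.

\case{The group $S_3\wr S_2$} Join two points of $\F_3^2$ if they have exactly one coordinate in
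common. The permutation module is $1+U_1+U_2$ with $\dim U_1=\dim U_2=4$. The adjacency matrix acts
as $1$ on $U_1$ and as $-2$ on $U_2$. By the Chevalley--Weil formula, the corresponding eigenspace of
$T$ on $H^1(X,{\mathbb C})$ has dimension $\sum_i{\rm rank}(\s_i-1\,|\,U_j)-8$.

There are two classes of reflections in $G$. In $D_8/\{\pm1\}$ we see that each class appears in $\s$
a positive even number of times, hence twice. The ranks on $(U_1,U_2)$ are $(1,2)$ for one class and
$(2,1)$ for the other. They are $(2,2)$ for an involution of index 4. So both eigenspaces have
dimension 2, and ${\mathbb Z}[T]$ has discriminant 9. The only larger order has discriminant 1, and it
would split the polarized Jacobian, which is impossible. So $X$ lies on ${\cal H}_9$.

The blocks $[(-x,y)],[(y,x)],[(1-x,-y)]$ give
$$|21,12|=(0,1,0),\quad |21,22,12|=(1,0,1),\quad |21,11,02,20,10,01,12|=(2,2,2).$$
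The rank is 2, so the locus is dense in ${\cal H}_9$.\qed

\begin{Corollary}
Every non-constant function of degree $>1$ with solvable monodromy group on a general curve of genus 2
is a rational function of an indecomposable one of degree $2,3,4,9$ or $16$. Each of these degrees is
needed.
\end{Corollary}

Indeed, a general curve of genus 2 covers no elliptic curve. So the first factor of any decomposition
of the function maps to $\P$, and this factor is again solvable.

\section{Restrictions on doubly transitive groups}

A doubly transitive group is affine or almost simple. If it is almost simple and does not contain $A_n$,
then its socle and degree are among the following \cite[\S7.7]{DM}:
\begin{itemize}
\item $PSL_d(q)$ on the points of projective space;
\item $Sp_{2m}(2)$, $m\ge3$, on $2^{m-1}(2^m\pm1)$ points;
\item $PSU_3(q)$ or ${}^2G_2(q)'$, $q\ge3$, on $q^3+1$ points, or $Sz(q)$ on $q^2+1$ points;
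\item $PSL_2(11)$, $M_{11}$, $M_{11}$, $M_{12}$, $A_7$, $M_{22}$, $M_{23}$, $M_{24}$, $HS$, $Co_3$, on
$11$, $11$, $12$, $12$, $15$, $22$, $23$, $24$, $176$, $276$ points, respectively.
\end{itemize}
Facts on conjugacy classes and subgroups of individual simple groups are taken from \cite{At}. In this
section $\s$ is a genus 2 tuple of length $r\ge6$ generating one of these groups $G$.

\begin{Lemma}\label{lin}
If the socle is $PSL_d(q)$, then $G$ is one of
$$PSL_2(5),\ PGL_2(5),\ PGL_2(7),\ P\Sigma L_2(9),\ P\Gamma L_2(9),$$
$$GL_3(2),\ GL_4(2),\ GL_5(2),\ PSL_3(3),\ P\Sigma L_3(4),\ P\Gamma L_3(4).$$
\end{Lemma}

\Proof Let $d=2$, so $q\ge5$. An element $\ne1$ with more than two fixed points is conjugate to a field
automorphism, and so it fixes at most $\sqrt q+1$ points. Remark \ref{nec} leaves $q=5,7,8,9,16$. For
$q=7,8,9$ it requires an element of index at most 3. For $q=8$ there is none. For $q=7$ such an element
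lies outside $PSL_2(7)$. For $q=9$ it is conjugate to the field automorphism.

For $q=16$ all indices are at least 6. So $\s$ consists of six conjugates of $x\mapsto x^4$. Let $W$ be
the space of hermitian forms on $\F_{16}^2$. It has dimension 4 over $\F_4$, it is self-dual by means of
the determinant, and each $\s_i-1$ has rank 1 on it. By Scott's inequality, $G$ fixes a non-zero form.
This form has 1 or 5 isotropic points, contradicting transitivity.

Let $d\ge3$ and $q\ge4$. A linear element $\ne1$ fixes at most $(n-1)/q+1$ points, which is less than
$(n-2)/3$. A semilinear element with fixed field $\F_{q_0}\ne\F_q$ fixes at most $(q_0^d-1)/(q_0-1)$ points.
So Remark \ref{nec} forces $(d,q)=(3,4)$ and $G\not\le PGL_3(4)$. Up to conjugacy, this leaves the two groups
listed.

Let $q=3$ and $d\ge4$. A reflection has index $(n-1)/3$, and a transvection has index $(4n+2)/9$. Every other
element $\ne1$ fixes at most $(n-4)/9+4$ points. So the index of a non-reflection exceeds $(n-1)/3$ by at least
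$(n-13)/9\ge3$. By (\ref{RH}), $r=6$ and the total excess is 4. Hence $n=40$ and some entry has index 17. But
involutions have index 13, 16 or 20, transvections have index 18, and all other elements have index $>20$ by
(\ref{ind}).

For $q=2$ we apply Lemma \ref{two}(b).\qed

\begin{Lemma}\label{symp}
If $G=Sp_{2m}(2)$ with $m\ge3$, then $m=3$ and $n=28$.
\end{Lemma}

\Proof The quadratic forms with the given symplectic form as polar form make up an affine space of dimension
$k=2m$. The group $G$ has two orbits on it, distinguished by the Arf invariant, and our set of $n$ points is
one of them. We use the notation of \ref{char2}, but now count fixed points and indices on that orbit. Scott's
inequality gives $\sum\nu_i\ge4m+1$.

Suppose $a$ fixes a form $\phi$, and let $F$ be the space of vectors fixed by $a$. The fixed forms are
$\phi+(v,\cdot)$ with $v\in F$, and adding $(v,\cdot)$ changes the Arf invariant by $\phi(v)$. The square of
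$\sum_{v\in F}(-1)^{\phi(v)}$ is at most $|F|\,|F\cap F^\perp|\le2^{2m}$. For a transvection the sum is 0, because
$\phi=1$ on its center. Thus
$$\fix(a)\le\h(2^{2m-\nu}+2^m),\qquad\mbox{and}\qquad\fix(a)=2^{2m-2}\ \mbox{ if }\nu=1 .$$

Let $m\ge4$, so $n\ge120$. For $\nu=1,2,3$ and $\nu\ge4$, the ratio $\fix(a)/n$ is at most
$\frac8{15},\frac5{15},\frac3{15},\frac2{15}$, respectively. Put $w=30\,\ind/n-7$. Then $w\ge0,3,5,6$,
respectively. A large element that is not an involution has $w\ge\frac{28}3$: use (\ref{ind4}) if its square is a
transvection, and (\ref{ind}) otherwise. If $\nu=2m$, then $w>\frac{25}2$ by (\ref{top}). So (\ref{count}) holds
with $B=\frac{37}2$, $c=7$ and $\theta=\frac25$.

If the large entries are $j$ involutions, then $0\le j\le3$ and
$$\sum\nu_i\ \le\ \tfrac{67}5+j\,(m-\tfrac{17}5)\ \le\ 3m+\tfrac{16}5 .$$
Otherwise exactly one large entry is not an involution. If it is the only large entry, then $\sum\nu_i\le2m+8$.
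If not, it has $\nu<2m$ and there is exactly one large involution, so $\sum\nu_i\le3m+4$. All three bounds are less
than $4m+1$.

Finally let $m=3$ and $n=36$. Put $w=\ind-10$, so that $\sum w_i=14-10(r-6)$. We claim that $w\ge2(\nu-1)$, with strict
inequality for $\nu\ge3$. For $\nu\le2$ this follows from the bounds on $\fix(a)$. If $\nu\ge3$ and $a^2\ne1$, it follows
from $\ind(a)\ge24-2^{5-\nu}-\frac83$. For an involution with $\nu=3$ we have to show $\fix(a)<8$. If $\fix(a)=8$, then
$\phi$ vanishes on $F$, so $(v,v+av)=\phi(v+av)=0$ for all $v$. Then $(v,v'+av')$ is an alternating form of rank 3, which
is absurd. This proves the claim.

Now $\sum(\nu_i-1)\ge13-r$. For $r=6$ some $\nu_i$ is at least 3, and so $\sum w_i>14$. For $r=7$ we get $\sum w_i\ge12>4$.
Both are contradictions, and $r\ge8$ is impossible.\qed

\begin{Lemma}\label{rest}
If the socle is of any other type, then $G$ is $PSL_2(11)$, $M_{11}$ (in either action), $M_{12}$, $M_{22}.2$ or $M_{23}$.
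\end{Lemma}

\Proof In the unitary, Ree and Suzuki cases, an element of prime order fixes at most $q+1$ points, whether it is
inner-diagonal or a field automorphism. In $A_7$, $HS$ and $Co_3$, an element $\ne1$ fixes at most 3, 16 and 36 points,
respectively. Remark \ref{nec} excludes all these groups. In $M_{22}$ all indices are at least 8, and $48>2n+2$. In
$M_{24}$ each index is 8 or at least 12, so six or more of them cannot add up to 50.\qed

\section{The exceptional cases in genus 2}

Every group that has survived so far does occur.

\begin{Theorem}\label{main}
Let $G$ be a primitive subgroup of $S_n$ not containing $A_n$. Assume $G$ is affine or doubly transitive. Then $G$ occurs
in genus 2 if and only if it is one of the following 24 groups.
$$\begin{array}{r|l||r|l}
n&G&n&G\\ \hline
6&PSL_2(5),\ PGL_2(5)&15&GL_4(2)\\
7&GL_3(2)&16&S_4\wr S_2,\ \ 2^4{:}O_4^-(2)\\
8&PGL_2(7),\ AGL_3(2)&16&2^4{:}Sp_4(2),\ \ AGL_4(2)\\
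9&AGL_2(3)&21&P\Sigma L_3(4),\ P\Gamma L_3(4)\\
10&P\Sigma L_2(9),\ P\Gamma L_2(9)&22&M_{22}.2\\
11&PSL_2(11),\ M_{11}&23&M_{23}\\
12&M_{11},\ M_{12}&28&Sp_6(2)\\
13&PSL_3(3)&31&GL_5(2)
\end{array}$$
\end{Theorem}

By Burnside's theorem, a transitive group of prime degree is affine or doubly transitive. So we get:

\begin{Corollary}
The monodromy groups of the functions of prime degree $p$ on a general curve of genus 2 are $S_p$, $A_p$ (for $p\ge5$),
and the six groups $GL_3(2)$, $PSL_2(11)$, $M_{11}$, $PSL_3(3)$, $M_{23}$, $GL_5(2)$, of degree $7,11,11,13,23,31$.
\end{Corollary}

\noindent{\bf Proof of Theorem \ref{main}:} No other group occurs, by Lemma \ref{aff}, Theorem \ref{solv} and Lemmas
\ref{lin}--\ref{rest}. The two solvable groups were realized in Theorem \ref{solv}. For each of the other 22 groups we
give below a genus 2 tuple generating it, together with a spine whose three length vectors are independent. Lemma
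\ref{rank} then completes the proof. In each case $G$ denotes the group generated by the tuple.

We note once that a proper transitive subgroup of $GL_3(2)$, $PSL_2(11)$, $PSL_3(3)$, $M_{23}$ or $GL_5(2)$ lies in
$7{:}3$, $11{:}5$, $13{:}3$, $23{:}11$ or $31{:}5$, respectively. So it has odd order. Our tuples contain involutions,
so for these five groups transitivity implies generation.

\subsection{Groups on a projective line}

\case{$PSL_2(5)$} On $\P(\F_5)$ put $b=1-x=(0\,1)(2\,4)$ and $c=3+1/(x-3)=(0\,1)(3\,\infty)$. The blocks
$[-x,1/x],[b],[c]$ give
$$|0,1|=(0,1,0),\quad |0,1|=(0,0,1),\quad |0,\infty,3,2,4,1|=(3,1,1).$$
The proper transitive subgroups of $PSL_2(5)$ are isomorphic to $A_4$ and have only three involutions. So $G=PSL_2(5)$.

\case{$PGL_2(5)$} The blocks $[2/x],[b],[c]$ give the same vectors, the last arc now being $0,\infty,3,4,2,1$. The group
$G$ contains the element $(2/x)\cdot b$ of order 6 and the four-group $\langle b,c\rangle\le PSL_2(5)$. So $G=PGL_2(5)$.

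\case{$PGL_2(7)$} The blocks $[-x],[1-x],[1/x]$ generate this group, and
$$|3,5|=(0,1,0),\quad |3,5|=(0,0,1),\quad |3,4,2,5|=(2,0,1).$$

\case{$P\Sigma L_2(9)$} This is $S_6$ acting on the partitions of $\{1,\dots,6\}$ into two triples. Write $ij$ for the
partition containing $\{i,j,6\}$. The blocks $[(12),(34)]$, $[(26)]$, $[(16)(23)(45)]$ generate $S_6$. The indices are
$3,3,4;\,3,3;\,3,3$. With $Q=\{13,14,23,24\}$,
$$|Q,13,45|=(\h,1,0),\quad |Q,23,45|=(\h,0,1),\quad |Q,14,35,45|=(\tfrac32,1,0).$$

\case{$P\Gamma L_2(9)$} Write $\F_9=\F_3(i)$ with $i^2=-1$. Put $\zeta=1+i$, and name the point $\zeta^k$ by $k$. The maps
$a=\bar x$, $b=\bar x+i$, $c=\zeta/x$ have index $3,3,5$. The blocks $[a],[b],[c]$ give
$$|1,0,1|=(0,1,1),\quad |1,3,6,2,7|=(2,0,2),\quad |7,5,4,7|=(1,1,1).$$
The group $G$ maps onto $P\Gamma L_2(9)/PSL_2(9)$. It is transitive and $ab$ has order 3, so $G\cap PSL_2(9)$ has order
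divisible by 15. This intersection cannot be $A_5$, whose normalizer lies in $P\Sigma L_2(9)$. So $G=P\Gamma L_2(9)$.

\subsection{Linear and affine groups over $\F_2$ and $\F_3$}

\case{$GL_3(2)$ and $AGL_3(2)$} Identify $0,\dots,7$ with $\F_2^3$ by binary expansion. The blocks
$[(23)(67)]$, $[(45)(67)]$, $[(13)(57)]$, $[(26)(37)]$ consist of transvections, and
$$|6,7|=(1,0,0,0),\quad |6,7|=(0,1,0,0),\quad |6,2,3,7|=(1,0,0,2).$$
This realizes $GL_3(2)$. Now add the point 0, and replace the third block by $[(13)(57),(13)(02)]$. The spine stays the same,
and the group becomes $AGL_3(2)$. (The same step is used in genus 3 in \cite{MV}.)

\case{$GL_4(2)$} Write vectors as words $x_1x_2x_3x_4$. For $j\le3$ let $a_j$ add $x_{j+1}$ to $x_j$, and let $a_4$ add
$x_1+x_2$ to $x_4$. The blocks $[a_1],\dots,[a_4]$ give
$$|0111,1111|=(1,0,0,0),\qquad |0111,0101,1101,1111|=(1,0,2,0),$$
$$|0111,0110,1110,1010,1011,1111|=(1,2,0,2).$$
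The group $G$ is transitive and contains a Borel subgroup. So $G=GL_4(2)$.

\case{$GL_5(2)$} Let $a$ add $x_2$ to $x_1$ and $x_4$ to $x_3$. Let $b$ add $x_3$ to $x_2$ and $x_5$ to $x_4$. Let $c$ add
$x_1$ to $x_5$. The indices are $12,12,8$. The blocks $[a],[b],[c]$ give
$$|10110,10111|=(0,0,1),\qquad |10110,10010,10011,10111|=(2,0,1),$$
$$|10110,11110,11111,10101,10100,11100,11101,10111|=(0,4,3).$$
For transitivity, note that $\langle a,b\rangle$ has two orbits on the words with $x_5=1$, and the last arc meets both. Each of
its other orbits contains a word with $x_1=1$.

\case{$PSL_3(3)$} Write $xy$ for $(x:y:1)$, and put $P=(1:0:0)$, $P'=(0:1:0)$. Let $a=(-x:y:z)$ and $b=(y:x:z)$. Let $c$ be the
transvection $v\mapsto v+(x+y-z)(1,0,1)$. The indices are $4,4,6$. With $Q=\{11,12,P'\}$, the blocks $[a],[b],[c]$ give
$$|21,11,Q|=(1,0,\h),\quad |21,12,Q|=(0,1,\h),\quad |21,02,20,P,P',Q|=(0,2,\tfrac52).$$

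\medskip
None of the groups $S_5$, $S_6$, $GL_4(2)$ has a subgroup of index 16. So in the next three cases the transitive group $G$
contains the translations, and we only need to identify its linear part.

\case{$2^4{:}O_4^-(2)$} Let $V$ be the space of even subsets of $\{1,\dots,5\}$, on which $S_5$ acts as $O_4^-(2)$. Write $ij$ for
$\{i,j\}$, and $\bar k$ for the complement of $\{k\}$. The blocks $[(12),(34)]$ and $[(23)(45)]$ generate $S_5$. Append $[c]$, where
$c$ adds $15$ to the sets that contain both or neither of $1,5$. The linear part of $c$ is $(15)$. The indices are
$4,4,6;\,6,6;\,4,4$. With $Q=\{13,14,23,24\}$,
$$|Q,24,\bar3|=(\h,0,1),\qquad |Q,23,\bar4,\bar3|=(\tfrac32,0,1),$$
$$|Q,14,15,25,34,\bar2,\bar3|=(\tfrac32,3,1).$$

\case{$AGL_4(2)$} In the previous tuple, let $c$ instead add $15$ to the sets not containing 2. Its linear part is a transvection
that does not preserve the symplectic form of $S_5$. So the linear part of $G$ is $GL_4(2)$, by \cite{Mc}. We have
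$$|Q,13,35|=(\h,0,1),\quad |Q,24,35|=(\h,1,0),\quad |Q,14,45,35|=(\tfrac32,0,1).$$

\case{$2^4{:}Sp_4(2)$} Here and in \ref{plane} we write $\F_4=\{0,1,2,3\}$, where $2$ is a primitive element and $3$ is its conjugate.
Let $V=\F_4^2$ with the form $\Tr(xy'+x'y)$. For $e\in\F_4^*$ put
$$h_e=(x+ey+2\bar e,\ y),\quad t_e=(x+e\,\Tr(e(y+2)),\ y),\quad u_e=(x,\ y+e\,\Tr(ex)).$$
These are involutions with symplectic linear part, and $h_2h_3=t_2t_3=h_1$. Take the blocks $(h_2,h_3)$, $(t_2,t_3)$, $[u_1,u_2]$, so
that $\pi=h_1$. The indices are $6,6;\,4,4;\,4,4,6$. With the $H_3$-orbit $Q=\{20,21,22,23\}$,
$$|Q,23|=(0,0,\h),\qquad |Q,21,13,23|=(0,\h,\tfrac32),$$
$$|Q,20,10,12,32,23|=(\tfrac32,0,\tfrac52).$$
The linear part of $G$ contains the transvections with centers $20$ and $30$. Conjugating $u_1,u_2$ by the $h_e$ gives all centers $x1$
and $x2$. The centers $01$ and $22$ are not orthogonal, so we also get $23$. A subgroup of $Sp_4(2)\cong S_6$ containing 11
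transpositions is the whole group.

\subsection{Degrees 11 and 12}

The points are the residues mod 11, together with $\infty$ in degree 12. The classical generators \cite{Car} of $M_{11}$ are
$x\mapsto x+1$ and $\mu=(3,7,0,8)(4,10,5,6)$. Adjoining
$$\iota=(1,\infty)(2,0)(3,6)(4,8)(5,9)(7,10)$$
gives $M_{12}$. Put
$$\delta_j=(2+j,\,10+j)(3+j,\,4+j)(5+j,\,9+j)(6+j,\,7+j).$$
Then $\delta_1=\mu^2$. All $\delta_j$ lie in the group $PSL_2(11)$ that permutes the translates of $D=\{2,6,7,8,10\}$. We also put
$$\kappa=\delta_3^{\,\mu}=(2,6)(0,4)(1,3)(5,9),\qquad \lambda=\delta_3^{\,\iota}=(0,9)(3,10)(5,7)(4,\infty).$$

\case{$PSL_2(11)$} The blocks $[\delta_0],[\delta_1],[\delta_5]$ give
$$|4,7|=(0,0,1),\quad |4,3,10,6,7|=(2,1,1),\quad |4,5,9,8,7|=(1,2,1).$$

\case{$M_{11}$ on 11 points} The blocks $[\delta_0],[\delta_6],[\kappa]$ give
$$|9,5,9|=(1,0,1),\quad |9,10,2,1,3,4|=(2,2,1),\quad |4,0,4|=(0,1,1).$$
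A proper transitive subgroup of $M_{11}$ lies in some $PSL_2(11)$, which has no element of order 4. But $\kappa\delta_0$ has order 4.

\case{$M_{12}$} Take the blocks $(\kappa,\delta_0)$, $(\delta_1,\epsilon)$, $[\lambda]$, where
$$\epsilon^{-1}=\kappa\delta_0\delta_1=(1,5,4,3)(2,8,7,10).$$
The non-trivial cycles of $\pi=\kappa\delta_0$ are $\{0,1,3,4\}$ and $\{2,6,7,10\}$. We have
$$|0,5|=(0,\tfrac58,0),\quad |0,9,5|=(1,0,1),\quad |0,2,5|=(0,0,2).$$
The first two blocks generate a group with orbits $\{\infty\}$, $D$ and the remaining six points. So $D\cup\{\infty\}$ is the only possible
set of imprimitivity through $\infty$. Since $\lambda$ fixes 2 and maps $\infty$ to 4, the group $G$ is primitive. The proper primitive
subgroups of $M_{12}$ are $M_{11}$ and $PSL_2(11)$. Their point stabilizers have no element of order 4, so $G=M_{12}$.

\case{$M_{11}$ on 12 points} This group is the automorphism group of the design formed by the translates of $D\cup\{\infty\}$ and their
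complements. It contains the $\delta_j$ and $\eta=(1,\infty)(2,7)(3,6)(8,9)$. Take the blocks $(\delta_0,\delta_3)$,
$(\delta_4,\epsilon)$, $[\eta]$, where $\epsilon^{-1}=\delta_0\delta_3\delta_4$ has type $3^3$. Then $\pi=(2,9)(5,10)(3,4)(1,8)$, and
$$|6,3,6|=(0,\tfrac34,1),\quad |6,7|=(1,0,0),\quad |7,1,2,7|=(0,\tfrac34,2).$$
The first two blocks generate a group with orbits $\{\infty\}$, $\{0,2,5,9,10\}$ and the remaining six points. Since $\eta$ fixes 0 and maps
$\infty$ to 1, the group $G$ is primitive as before. Its point stabilizer has even order, so $G=M_{11}$.

\subsection{Degrees 21, 22 and 23}\label{plane}

Denote the points of the projective plane over $\F_4$ by $xy=(x:y:1)$, $\pt x=(x:1:0)$ and $P=(1:0:0)$. Let $\varphi$ be the field
automorphism, and let $\tau_{pq}$ be the translation by $(p,q)$. For $\rho\in\F_4^*$ define $\beta_\rho$ by
$$(u:y:z)\mapsto(\bar z:\rho\bar y:\bar u),\qquad\mbox{where } u=x+2y .$$
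This is a semilinear involution whose matrix has determinant $\rho$. Explicitly,
\begin{align*}
\beta_1&=(00,P)(21,\pt3)(32,\pt0)(13,\pt1)(22,03)(01,12)(11,23),\\
\beta_2&=(00,P)(21,\pt1)(32,\pt3)(13,\pt0)(31,22)(01,33)(02,23),\\
\beta_3&=(00,P)(21,\pt0)(32,\pt1)(13,\pt3)(31,03)(12,33)(11,02).
\end{align*}

\case{$P\Sigma L_3(4)$ and $P\Gamma L_3(4)$} Take the blocks $(\varphi,\varphi\tau_{10})$, $(\tau_{02},\tau_{12})$, $[\beta_\rho]$, so that
$\pi=\tau_{10}$. The indices are $7,7;\,8,8;\,7,7$. For $\rho=1$ we have
$$|01,03|=(0,\h,0),\quad |01,02,03|=(\h,0,1),\quad |01,23,22,03|=(\h,0,2).$$
For $\rho=3$ we have
$$|02,03|=(\h,0,0),\quad |02,01,03|=(0,\h,1),\quad |02,23,21,03|=(0,\h,2).$$
In both cases $G\cap PSL_3(4)$ has order divisible by 14. It is normal in $G$, so its orbits have equal length. A proper subgroup of
$PSL_3(4)$ of order divisible by 14 is a $GL_3(2)$, with orbits of length 7 and 14. Thus $G\ge PSL_3(4)$. The determinants show that
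$G=P\Sigma L_3(4)$ for $\rho=1$, and $G=P\Gamma L_3(4)$ for $\rho=3$.

\medskip
Now add two points I and II. Let $\gamma$ be the map $(x^2+yz:y^2:z^2)$ followed by the transposition $(P,{\rm I})$:
$$\gamma=(P,{\rm I})(\pt2,\pt3)(20,30)(01,11)(02,23)(12,33)(22,13)(32,03).$$
Witt's construction \cite[Ch.\ 9]{Ro} gives $M_{22}=\langle PSL_3(4),\gamma\rangle$ and $M_{22}.2=\langle M_{22},\varphi\rangle$. It gives
$M_{23}$ by adjoining to $M_{22}$ the product of $({\rm I},{\rm II})$ and $(\bar x:\bar y:2\bar z)$. In particular, $M_{23}$ contains
$\beta_2\cdot({\rm I},{\rm II})$.

\case{$M_{23}$} The blocks $[\gamma]$, $[\beta_2\cdot({\rm I},{\rm II})]$, $[\tau_{01}]$ give
$$|02,23|=(1,0,0),\quad |02,23|=(0,1,0),\quad |02,03,32,33,12,13,22,23|=(3,0,4).$$

\case{$M_{22}.2$} Let $b=(2\bar x:3\bar y:\bar z)$, which lies in $PSL_3(4)\varphi$. Let $c$ be the transvection
$v\mapsto v+(2x+3y+3z)(0,1,1)$. Thus
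\begin{align*}
b&=(10,20)(01,03)(11,23)(13,21)(31,33)(12,22)(\pt1,\pt3),\\
c&=(31,P)(10,\pt1)(03,\pt0)(22,\pt3)(11,21)(30,13)(23,32)(00,02).
\end{align*}
The blocks $[\gamma],[b],[c]$ give
$$|11,01,03,32,23,11|=(2,2,1),\qquad |11,21,13|=(0,1,1),$$
$$|13,22,\pt3,\pt1,10,20,30,13|=(2,2,3).$$
A proper transitive subgroup of $M_{22}.2$ lies in $M_{22}$ or in $PSL_2(11).2$. In the latter group, every odd element interchanges two sets
of 11 points. Since $b$ is odd and has fixed points, $G=M_{22}.2$.

\subsection{The group $Sp_6(2)$ on 28 points}

Identify the 28 points with the pairs $ij$ from $\{1,\dots,8\}$. The symplectic space consists of the even subsets of $\{1,\dots,8\}$ modulo
complements. The transvections with center a pair are the transpositions of $S_8$. The transvection $\beta$ with center $1234$ replaces each
pair inside $\{1,2,3,4\}$ or $\{5,6,7,8\}$ by its complement in that set, and fixes the other pairs. Put
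$$\pi=(56)(78),\qquad a=\beta\,(34)\,\pi,\qquad c=(23)(45)(67).$$
Then
\begin{align*}
a={}&(12,34)(13,23)(14,24)(56,78)(15,16)(17,18)\\
&(25,26)(27,28)(35,46)(36,45)(37,48)(38,47).
\end{align*}
Take the blocks $(a,\,\beta\,(34))$, $((56),(78))$, $[c]$. The indices are $12,10;\,6,6;\,12,12$, with sum 58. We have
$$|47,56,78,57|=(1,0,2),\qquad |47,58,57|=(0,\h,1),$$
$$|47,37,27,35,45,57|=(1,0,3).$$

It remains to identify $G$. Consider the set of centers of its transvections. This set is $G$-invariant, and it contains the sum of any two
non-orthogonal members. It contains $56$ and $78$, and their images $47$ and $68$ under $c$. Hence $G$ contains the symmetric group on
$\{4,\dots,8\}$. The element $a$ maps the vector $45$ to $1246$. So all $12kl$ with $4\le k<l$ are centers, and by applying $c$, so are all
$13kl$. Then $23=1245+1345$ is a center, and so is its image $24$ under $a$.

Thus $G$ contains the transvections with centers $23,34,45,56,67,78$ and $1234$. These vectors form a diagram of type $E_7$. So the
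transvections generate the image of $W(E_7)$ mod 2, which is $Sp_6(2)$.\qed

\end{document}
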